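\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\newnotion}[1]{\textbf{#1}}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\ko}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cores}{cores}

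\title[The Hasse principle with one bad prime]{Counterexamples to the Hasse principle with one prescribed prime of bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every prime $p$ we construct curves over $\IQ$ with good reduction outside $p$ that have points over every completion, but no point of degree below any given bound. With the same control on the reduction, we obtain geometrically rational counterexamples to the Hasse principle, as well as counterexamples not explained by the Brauer--Manin obstruction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A basic problem in Diophantine geometry is to understand when the existence of points over all completions of a number field forces the existence of a rational point. This implication, the Hasse principle, fails already for curves of genus one. In the familiar counterexamples the failure comes from the interplay of several primes of bad reduction. On the other hand, varieties with few bad primes are scarce: by the theorem of Abrashkin and Fontaine \cite{Fon85}, a curve over $\IQ$ with good reduction everywhere has genus zero, and so it satisfies the Hasse principle. We refer to \cite{BMP26} for what is known about surfaces. It is therefore natural to ask which sets of bad primes allow the Hasse principle to fail.

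In this paper, we answer this question completely for curves: every non-empty set does. More precisely, given a prime $p$ and an integer $D\geq 1$, we construct infinitely many curves over $\IQ$ with good reduction outside $p$ which have points everywhere locally and no closed point of degree at most $D$ (Theorem \ref{thm: curves}). In particular, every number field carries counterexamples with good reduction at all places not dividing $p$.

Poonen \cite{Poo10a} proved that every global field admits a curve violating the Hasse principle. Many further examples arise by twisting, see for instance \cite{Cla08, Ozm12} for curves and \cite{FS22} for torsors under abelian varieties. These constructions choose auxiliary primes, at which the resulting varieties acquire bad reduction. There are also sporadic examples with a single bad prime, such as the torsors given by the Tate--Shafarevich group of an elliptic curve of conductor $571$. Genus one cannot serve for all primes, since, for example, no elliptic curve over $\IQ$ has good reduction outside $5$. We know of no earlier construction in which the bad prime can be prescribed.

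Our curves are twisted abelian covers of the projective line, branched over real cyclotomic points, and are described in Section \ref{sect: covers}. Two ingredients are borrowed from earlier work. As in \cite{Cla08, Ozm12}, irrational branch points supply local points on a twist. As in \cite{Poo10a, Cla09}, the finiteness theorems of Faltings and Frey leave only finitely many global points to be excluded. The difficulty is that a given cover has only finitely many twists unramified outside $p$, so there is no freedom to impose local conditions by the choice of twisting primes. We instead let the degree of the cover grow and build the local conditions into the branch data. These conditions are verified in Section \ref{sect: local}, and global points are treated in Section \ref{sect: global}.

In Section \ref{sect: higher} we turn to higher dimensions. Again for every $p$, we give a geometrically rational counterexample with good reduction outside $p$ (Proposition \ref{prop: rational}), and one with non-empty Brauer--Manin set (Theorem \ref{thm: BM}). In arbitrary dimension this leaves only the empty set of bad primes, that is, the Hasse principle for smooth proper schemes over $\IZ$, a question raised by Dalawat on MathOverflow. We do not settle that case.

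\section{Generalities on cyclotomic points, Kummer covers and points of low degree}\label{sect: preparations}

We fix a prime $p$ for the whole paper and put $R=\IZ[1/p]$. We write $\overline R$ for the integral closure of $R$ in $\Qbar\subset \IC$. Curves are smooth, projective and geometrically connected. A smooth projective variety over $\IQ$ has \newnotion{good reduction outside $p$} if it has a smooth projective model over $\IZ_\ell$ for every prime $\ell\neq p$. Weil restriction is denoted by $\Res$.

\subsection{Cyclotomic points}
For a root of unity $\xi$ of $p$-power order, let
\[
\theta_\xi=2-\xi-\xi^{-1}=(1-\xi)(1-\xi^{-1}).
\]
Since $1-\xi$ is a unit of $\overline R$ for $\xi\neq1$, the identity
\begin{equation}\label{eq: differences}
\theta_\eta-\theta_\xi=\xi^{-1}(1-\xi\eta)(1-\xi\eta^{-1})
\end{equation}
shows that two of these numbers either coincide, which happens when $\eta=\xi^{\pm1}$, or differ by a unit of $\overline R$. This applies in particular to $\theta_1=0$.

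\begin{defin}
A rational function $h\in\Qbar(t)$ is \newnotion{cyclotomic} if it is a finite product
\[
h=\prod_{\xi\neq 1}(1-t/\theta_\xi)^{n_\xi}\quad\text{with } n_\xi\in\IZ \text{ and } \sum n_\xi=0 .
\]
\end{defin}

Thus a cyclotomic function takes the value $1$ at $t=0$ and has neither a zero nor a pole at $t=\infty$. To prescribe its derivative at $0$ we will use the following classical fact.

\begin{lem}\label{lem: normal basis}
Let $q>2$ be a power of $p$ and $\zeta=e^{2\pi i/q}$. Then the conjugates of $1/\theta_\zeta$ form a $\IQ$-basis of $\IQ(\theta_\zeta)$.
\end{lem}
\begin{proof}
For $a$ prime to $p$ we have
\[
\frac1{\theta_{\zeta^a}}=\frac1{4\sin^2(\pi a/q)}=\frac{q^2}{4\pi^2}\sum_{n\in a+q\IZ}\frac1{n^2}.
\]
Hence, for every even Dirichlet character $\chi$ modulo $q$, primitive or not,
\[
\sum_{a\in(\IZ/q)^\times}\frac{\chi(a)}{\theta_{\zeta^a}}=\frac{q^2}{2\pi^2}L(2,\chi),
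\]
which is non-zero by the Euler product. The group determinant of the conjugates therefore does not vanish.
\end{proof}

\subsection{Kummer covers}\label{sect: Kummer}
For $i=1,\dots,r$, let $F_i$ be a number field unramified outside $p$, let $h_i\in F_i(t)$ be cyclotomic, and let $c_i$ and $N_i$ be powers of $p$. Let $B\subset \IP^1_\IQ$ consist of the zeros and poles of all conjugates of the $h_i$, and put $U=\IP^1_\IQ\setminus B$. The equations
\begin{equation}\label{eq: Kummer}
w_i^{N_i}=c_ih_i(t),\qquad w_i\in \Res_{F_i/\IQ}\Gm,\quad i=1,\dots,r,
\end{equation}
define a finite \'etale cover of $U$. For a field $K\supset\IQ$, its $K$-points are the solutions with $t\in U(K)$ and $w_i\in(F_i\otimes K)^\times$. We call its smooth completion $C\to\IP^1_\IQ$ the \newnotion{Kummer cover} defined by \eqref{eq: Kummer}.

The following is a special case of Abhyankar's lemma. We include the argument because the local form will be needed again.

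\begin{lem}\label{lem: good reduction}
The normalisation $\mathcal C$ of $\IP^1_R$ in $C$ is smooth and projective over $R$. If the functions $\sigma(h_i)$, for all $i$ and all embeddings $\sigma\colon F_i\to\Qbar$, are independent in $\Qbar(t)^\times$ modulo $p$-th powers, then $C$ is geometrically connected.
\end{lem}
\begin{proof}
By \eqref{eq: differences}, the closure $\mathcal B$ of $B$ in $\IP^1_R$ is finite \'etale over $R$ and disjoint from the section at infinity, and each $h_i$ is a unit on $(\IP^1_R\setminus\mathcal B)\otimes_R\ko_{F_i}[1/p]$. As $p$ is invertible in $R$, the equations \eqref{eq: Kummer} define a finite \'etale cover of $\IP^1_R\setminus\mathcal B$.

Normalisation commutes with \'etale base change. \'Etale locally at a point of $\mathcal B$, the algebras $\ko_{F_i}[1/p]$ split, $\mathcal B$ is cut out by a relative coordinate $s$, and any given unit has roots of any given $p$-power order. The equations thus take the form $x_j^{M_j}=s^{k_j}$, where the $M_j$ are powers of $p$. Their normalisation is a disjoint union of copies of the cover
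\begin{equation}\label{eq: local form}
s=s_1^{M'},\qquad M'=\max_j\, M_j/\gcd(M_j,k_j),
\end{equation}
which is smooth over $R$. The scheme $\mathcal C$ is projective because it is finite over $\IP^1_R$.

Over $\Qbar$ the equations read $w_{i,\sigma}^{N_i}=c_i\sigma(h_i)$, so the last assertion is Kummer theory.
\end{proof}

\subsection{Points of low degree}
We will use a consequence of Faltings' theorem on subvarieties of abelian varieties, due to Frey \cite{Fre94}: if a curve over a number field has infinitely many points of degree at most $D$, then over $\Qbar$ it carries a non-constant function of degree at most $2D$.

\begin{lem}\label{lem: finiteness}
Let $d>2D$ and let $g\in\IQ(t)$ have more than $4D$ simple zeros in $\Qbar$. Then the curve $v^d=g(t)$ has only finitely many points of degree at most $D$ over $\IQ$.
\end{lem}
\begin{proof}
Otherwise there is a non-constant $z\in\Qbar(t,v)$ of degree at most $2D$. The subfield $\Qbar(t,z)$ has index at most $2D<d$, so its degree $d'$ over $\Qbar(t)$ is at least $2$. It is totally ramified over each of the $n$ simple zeros of $g$. By the Hurwitz formula and Riemann's inequality \cite[Corollary 3.11.4]{Sti09}, its genus $\gamma$ satisfies
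\[
\tfrac12(d'-1)(n-2)\leq\gamma\leq(d'-1)(2D-1).
\]
This gives $n\leq 4D$, a contradiction.
\end{proof}

\section{The branch data and the twisted covers}\label{sect: covers}

We now fix $D\geq1$ and a power $d=p^k>2D$, and set
\[
q=p^2d,\qquad \zeta=e^{2\pi i/q},\qquad\theta=\theta_\zeta,\qquad F=\IQ(\theta),\qquad\Gamma=\Gal(F/\IQ).
\]
The degree $e=[F:\IQ]=\frac12p(p-1)d$ is a multiple of $d$. We also put $m=k+4$, so that $p^m=p^2q$.

The prime $p$ is totally ramified in $F$, and $\theta$ is a uniformiser of the local field $F_p=F\otimes\IQ_p$. We denote the ring of integers of $F_p$ by $\ko$ and write
\begin{equation}\label{eq: unit}
p=\theta^eu,\qquad u\in\ko^\times,\qquad\lambda=\log u\in F_p,
\end{equation}
where $\log$ is the $p$-adic logarithm.

Let $P_n\in\IZ[t]$ be the polynomial of degree $n$ with $P_n(2-x-x^{-1})=2-x^n-x^{-n}$. It satisfies $P_n(0)=0$, $P_n'(0)=n^2$ and $P_n(\theta_\xi)=\theta_{\xi^n}$. All our functions will be assembled from the polynomials
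\[
L_j=1-P_{p^j}(t)/\theta\in F[t],\qquad j\geq0,
\]
and their conjugates.

\begin{lem}\label{lem: building blocks}
Let $j\geq0$ and $\sigma\in\Gamma$.
\begin{enumerate}
\item The polynomial $\sigma(L_j)$ has degree $p^j$, constant term $1$ and derivative $-p^{2j}/\sigma(\theta)$ at $0$.
\item Its roots are simple and of the form $\theta_\eta$ with $\eta$ of order $p^jq$. In particular, they have degree $p^je$ over $\IQ$.
\item If $\eta$ has order $p^jq$, then $\theta_\eta$ is a root of exactly one of the polynomials $\sigma'(L_{j'})$, with $j'\geq 0$ and $\sigma'\in\Gamma$, and for this one $j'=j$.
\item If the order of $\eta$ divides $p^j$, then $\sigma(L_j)(\theta_\eta)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\sigma(\theta)=\theta_{\zeta^a}$. The numbers $\theta_\eta$ with $\eta^{p^j}=\zeta^a$ are roots of $\sigma(L_j)$. They are distinct because $\zeta^a\neq\zeta^{-a}$, so there are no other roots. All the claims follow from this and the listed properties of $P_n$.
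\end{proof}

As functions of $j$, the degree of $L_j$ and its derivative at $0$ are geometric progressions with ratios $p$ and $p^2$. Both are annihilated by the polynomial $(X-p)(X-p^2)$. Consequently,
\begin{equation}\label{eq: psi}
\psi_j=L_{j+2}\,L_{j+1}^{-p-p^2}\,L_j^{p^3}
\end{equation}
is a cyclotomic function with $\psi_j'(0)=0$.

\begin{construction}\label{construction}
Since $F$ is dense in $F_p$, we can choose $\delta\in F$ with
\begin{equation}\label{eq: delta}
\delta+\lambda\in p^2d\,\ko .
\end{equation}
By Lemma \ref{lem: normal basis} there are an integer $A>0$ and integers $a_\sigma$, all divisible by $p^2-p$, such that $A\delta=\sum_{\sigma\in\Gamma}a_\sigma/\sigma(\theta)$. Put $b=\sum_\sigma a_\sigma/(p^2-p)$ and define
\[
g=\Nm_{F/\IQ}(\psi_0)\in\IQ(t),\qquad
f=\psi_m\cdot\bigl(L_{m+1}L_m^{-p^2}\bigr)^{b}\cdot\prod_{\sigma\in\Gamma}\sigma(L_m)^{a_\sigma}\in F(t).
\]
Both functions are cyclotomic; for $f$ this holds by the choice of $b$. For every power $N$ of $p$, we let $C_N$ be the Kummer cover
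\begin{equation}\label{eq: curve}
v^{N}=g(t),\qquad w^{dN}=p^{N}\,\frac{f(t)}{g(t)},\qquad v\in\Gm,\quad w\in\Res_{F/\IQ}\Gm .
\end{equation}
\end{construction}

Note that $f$ and $g$ do not depend on $N$. We collect the properties for which they were designed.

\begin{lem}\label{lem: properties}
In Construction \ref{construction} the following hold.
\begin{enumerate}
\item We have $f(0)=g(0)=1$ and $g'(0)=0$, and there is $\tau\in\IQ$ with $\tau f'(0)=\delta$.
\item If $\eta$ has order $p^m$, then $\theta_\eta$ is a simple zero of $g$, and $\sigma(f)(\theta_\eta)=1$ for all $\sigma\in\Gamma$. There are $p^2e$ such zeros.
\item The functions $g$ and $\sigma(f)/g$, for $\sigma\in\Gamma$, are independent modulo $p$-th powers in $\Qbar(t)^\times$.
\end{enumerate}
In particular, $C_N$ is a curve with a smooth projective model over $\IZ[1/p]$.
\end{lem}
\begin{proof}
We use Lemma \ref{lem: building blocks} throughout. The function $g$ and the first two factors of $f$ have vanishing derivative at $0$. So $f'(0)=-p^{2m}A\delta$, which gives (1).

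A root of unity of order $p^m=p^2q$ yields a root of exactly one conjugate of $L_2$, and $L_2$ occurs in $\psi_0$ with exponent one. Moreover, $f$ only involves conjugates of the $L_j$ with $j\geq m$, and these take the value $1$ at $\theta_\eta$. This proves (2).

For (3), assume that $g^{n}\prod_\sigma(\sigma(f)/g)^{n_\sigma}$ is a $p$-th power. Its order at a root of $\sigma(L_{m+2})$ is $n_\sigma$, so $p$ divides every $n_\sigma$. Its order at a simple zero of $g$ then shows that $p$ divides $n$. The last assertion follows from Lemma \ref{lem: good reduction}.
\end{proof}

\begin{rem}
Without the factor $p^N$, the equations \eqref{eq: curve} would have the rational solution $(t,v,w)=(0,1,1)$. Locally, there are three ways to absorb this factor. At most places it is already a $dN$-th power. At the remaining primes $\ell\neq p$ it is cancelled by a value of $g$ near a branch point, and at $p$ by a value of $f$ near $0$.
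\end{rem}

\section{The local points}\label{sect: local}

We keep the notation of Section \ref{sect: covers} and show that $C_N$ has points over every completion of $\IQ$ when $N$ is large. The prime $p$ requires a separate argument.

\subsection{Places different from $p$}

\begin{prop}\label{prop: away from p}
If $p^m$ divides $N$, then $C_N$ has a real point and a $\IQ_\ell$-point for every prime $\ell\neq p$.
\end{prop}
\begin{proof}
A real point is given by $(t,v,w)=(0,1,p^{1/d})$. Let $\ell\neq p$ be a prime. The group $\IZ_\ell^\times$ is the product of a uniquely $p$-divisible group and a cyclic group whose order is the $p$-part of $\ell-1$.

Assume first that $\ell\not\equiv1\pmod N$. Then $N$ kills the cyclic factor, so $p^N$ is a $dN$-th power in $\IZ_\ell^\times$. Hence there is a $\IQ_\ell$-point with $t=0$ and $v=1$.

Now assume that $\ell\equiv1\pmod N$. Then $\IQ_\ell$ contains a root of unity $\eta$ of order $p^m$. By Lemma \ref{lem: properties} (2) and the inverse function theorem, $g$ maps a neighbourhood of $\theta_\eta$ in $\IQ_\ell$ homeomorphically onto a neighbourhood of $0$. For all large $j$ we thus find $t_j\in\IQ_\ell$ with
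\[
g(t_j)=p^N\ell^{dNj},\qquad t_j\to\theta_\eta .
\]
By the same lemma, $f(t_j)$ tends to $1$ in $F\otimes\IQ_\ell$. For $j$ large, $t_j$ is therefore not a branch point and $f(t_j)=y^{dN}$ for some $y\in(F\otimes\IQ_\ell)^\times$. Then $(t,v,w)=(t_j,\,p\ell^{dj},\,y\ell^{-j})$ solves \eqref{eq: curve}.
\end{proof}

\subsection{The prime $p$}

\begin{prop}\label{prop: at p}
For every sufficiently large power $N$ of $p$, the curve $C_N$ has a $\IQ_p$-point.
\end{prop}
\begin{proof}
We take $t_N=N\tau$, with $\tau$ as in Lemma \ref{lem: properties} (1). As $N$ grows, $t_N$ tends to $0$ in $\IQ_p$, so it is eventually not a branch point. Below, $O(N^2)$ denotes an element of $p^{-c}N^2\ko$ for a constant $c$ independent of $N$. For $N$ large, Taylor expansion at $0$ gives
\[
g(t_N)=\exp\bigl(O(N^2)\bigr),\qquad f(t_N)=\exp\bigl(N\delta+O(N^2)\bigr).
\]
The exponential converges on $p^2\ko$. Since $\log g(t_N)\in p^2N\IZ_p$ for $N$ large, $g(t_N)$ is an $N$-th power in $\IQ_p$.

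Next, write the unit in \eqref{eq: unit} as $u=\omega u_1$, where $\omega$ is a root of unity of order prime to $p$ and $u_1$ is a principal unit. As $u_1^N$ tends to $1$, we have $u_1^N=\exp(N\lambda)$ for $N$ large. Hence
\[
p^N\,\frac{f(t_N)}{g(t_N)}=\theta^{eN}\cdot\omega^N\cdot\exp\bigl(N(\lambda+\delta)+O(N^2)\bigr).
\]
The first factor is a $dN$-th power in $F_p$ because $d$ divides $e$, and so is the second because $\omega$ has order prime to $p$. By \eqref{eq: delta}, the argument of the exponential lies in $p^2dN\ko$ for $N$ large, so the third factor is a $dN$-th power as well. Thus both equations in \eqref{eq: curve} can be solved at $t=t_N$.
\end{proof}

\section{Points of low degree and the Hasse principle for curves}\label{sect: global}

It remains to exclude global points. The first equation in \eqref{eq: curve} confines the coordinate $t$ to a finite set which does not depend on $N$, and the second one then rules out each element of this set.

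\begin{prop}\label{prop: no points}
For every sufficiently large power $N$ of $p$, the curve $C_N$ has no closed point of degree at most $D$.
\end{prop}
\begin{proof}
Let $U$ be the complement in $\IP^1_\IQ$ of the zeros and poles of $g$ and of the conjugates of $f$. Since $g$ has $p^2e>4D$ simple zeros, Lemma \ref{lem: finiteness} shows that the curve $v^d=g(t)$ has finitely many points of degree at most $D$. Let $\Sigma\subset\IP^1(\Qbar)$ be the set of their $t$-coordinates. By Lemma \ref{lem: building blocks}, the points outside $U$ have degree at least $e>D$. In particular, $\Sigma\subset U(\Qbar)$.

Assume that $d$ divides $N$ and that $C_N$ has a point over a field $K\subset\Qbar$ with $[K:\IQ]\leq D$. This point lies over $U$, so it is a solution $(t,v,w)$ of \eqref{eq: curve}. As $g(t)$ is a $d$-th power in $K$, we have $t\in\Sigma$.

Let $w_1$ be the image of $w$ in the compositum $FK$ and put $z=w_1^d/p$. Then
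\[
z^N=f(t)/g(t).
\]
The right-hand side lies in a finite subset of $\Qbar^\times$ that is independent of $N$. Therefore the absolute logarithmic height of $z$ is at most a constant divided by $N$, while $z$ has degree at most $eD$. By the theorems of Northcott and Kronecker, $z$ is a root of unity as soon as $N$ is large enough.

It follows that $p$ is a $d$-th power in $K\IQ^{\mathrm{ab}}$, whence
\[
[\IQ^{\mathrm{ab}}(p^{1/d}):\IQ^{\mathrm{ab}}]\leq D .
\]
By Kummer theory this degree equals $d/d'$, where $d'$ is the largest divisor of $d$ such that $p^{1/d'}\in\IQ^{\mathrm{ab}}$. The real field $\IQ(p^{1/d'})$ is Galois only if $d'\leq2$. So $d\leq 2D$, contrary to the choice of $d$.
\end{proof}

We have now proved our main result.

\begin{thm}\label{thm: curves}
Let $p$ be a prime and $D\geq1$. There exist curves over $\IQ$ of arbitrarily large genus which
\begin{enumerate}
\item have a smooth projective model over $\IZ[1/p]$,
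\item have a point over every completion of $\IQ$, and
\item have no closed point of degree at most $D$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem: properties} and Propositions \ref{prop: away from p}, \ref{prop: at p} and \ref{prop: no points}, we can take $C_N$ for any sufficiently large power $N$ of $p$. This curve dominates the cover $v^N=g(t)$, which is totally ramified over at least three points, so its genus tends to infinity with $N$.
\end{proof}

\begin{cor}
For every number field $K$ and every prime $p$, there are infinitely many curves over $K$ which violate the Hasse principle and have good reduction at all finite places not dividing $p$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm: curves} with $D=[K:\IQ]$ and extend scalars to $K$.
\end{proof}

\begin{cor}
Let $S$ be a set of primes. The Hasse principle holds for all curves over $\IQ$ with good reduction outside $S$ if and only if $S$ is empty.
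\end{cor}
\begin{proof}
If $S$ is empty, then such a curve has genus zero, because there is no non-zero abelian scheme over $\IZ$ \cite{Fon85}. It is thus a conic and satisfies the Hasse principle. Otherwise we apply Theorem \ref{thm: curves} to any $p\in S$.
\end{proof}

\begin{rem}
The functions $f$ and $g$ are explicit, and the lower bounds on $N$ in Section \ref{sect: local} are effective. The bound in Proposition \ref{prop: no points} depends on the heights of the points of $\Sigma$, which Frey's theorem does not control.
\end{rem}

\section{Examples in higher dimension}\label{sect: higher}

We conclude with two other kinds of counterexample that can be realised with the single bad prime $p$. The first relies on class field theory, and the second combines it with the covers of Section \ref{sect: covers}.

\subsection{Geometrically rational varieties}
Let $L/E$ be a Galois extension of number fields with group $G$ and decomposition groups $G_v$. By a theorem of Tate \cite[Section 11.4]{Tat67}, there is an element of $E^\times$ which is a norm from $L$ everywhere locally but not globally if and only if the restriction map
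\begin{equation}\label{eq: Tate}
H^3(G,\IZ)\to\prod_vH^3(G_v,\IZ)
\end{equation}
is not injective. Recall that $H^3((\IZ/p)^a,\IZ)\cong(\IZ/p)^{a(a-1)/2}$.

\begin{lem}\label{lem: norms}
There is an extension $L/E$ of number fields, both unramified over $\IQ$ outside $p$, whose Galois group is an elementary abelian $p$-group and for which \eqref{eq: Tate} is not injective.
\end{lem}
\begin{proof}
The class number $h$ of $K_0=\IQ(\mu_{p^n})$ tends to infinity with $n$ \cite[Theorem 4.20]{Was97}. Choose $n$ with $h\geq4$, let $E$ be the Hilbert class field of $K_0$, and put $\nu=[K_0:\IQ]+2$. The prime of $K_0$ above $p$ is principal, so $E$ has exactly $h$ places $v$ above $p$. For each of them, $E_v^\times/E_v^{\times p}$ has dimension $\nu$ over $\IZ/p$.

Let $L$ be obtained from $E$ by adjoining the $p$-th roots of all units of $\ko_E[1/p]$. It is unramified outside $p$, and by Dirichlet's theorem $G\cong(\IZ/p)^a$ with $a=\frac12[E:\IQ]+h=\frac12h\nu$. The groups $G_v$ have rank at most $\nu$ for $v$ above $p$ and are cyclic otherwise. The kernel of \eqref{eq: Tate} thus has dimension at least
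\[
\frac{a(a-1)}2-h\,\frac{\nu(\nu-1)}2=\frac{h\nu}8\bigl((h-4)\nu+2\bigr)>0. \qedhere
\]
\end{proof}

\begin{prop}\label{prop: rational}
There is a smooth projective geometrically rational variety $V$ over $\IQ$ with good reduction outside $p$ that violates the Hasse principle. Moreover, we can arrange that $H^1(\IQ,\Pic V_{\Qbar})$ is killed by a power of $p$.
\end{prop}
\begin{proof}
Take $L/E$ as in Lemma \ref{lem: norms} and $c\in E^\times$ which is a norm everywhere locally but not globally. The equation $\Nm_{L/E}(z)=c$ defines a torsor $Z$ under the norm one torus $T$. By \cite{CHS05}, the cocharacter lattice of $T$ carries a smooth projective $G$-invariant fan. As $\ko_L[1/p]$ is \'etale over $\ko_E[1/p]$, the associated toric scheme descends to an equivariant compactification $\overline T$ that is smooth and projective over $\ko_E[1/p]$.

Let $V_1=Z\times^T\overline T_E$. This is a smooth projective compactification of $Z$, and it is isomorphic to $\overline T$ over every completion of $E$. An $E$-point of $V_1$ would give an $E((x))$-point of the dense open subset $Z$. But an element of $L((x))$ of norm $c$ has valuation zero, and its constant term has norm $c$. So $V_1(E)$ is empty.

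Then $V=\Res_{E/\IQ}V_1$ violates the Hasse principle, and it has good reduction outside $p$ because $E$ is unramified there. Finally, $V_1$ is a split toric variety over $L$. By Shapiro's lemma, $H^1(\IQ,\Pic V_{\Qbar})=H^1(G,\Pic V_{1,L})$, which is killed by $|G|$.
\end{proof}

\subsection{Beyond the Brauer--Manin obstruction}
The first unconditional counterexample with non-empty Brauer--Manin set is due to Skorobogatov \cite{Sko99}. Following Poonen \cite{Poo10b}, we use a fibration over a curve with finitely many rational points. The use of Weil restriction for this purpose goes back to Smeets \cite{Sme17}. What we need in addition is a suitable base with good reduction outside $p$.

\begin{lem}\label{lem: split cover}
For every power $M>1$ of $p$, there is a finite \'etale morphism $Y'\to Y$ of degree $M$ between curves over $\IQ$ such that
\begin{enumerate}
\item it extends to a finite \'etale morphism of smooth projective schemes over $\IZ[1/p]$, and
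\item $Y(\IQ)$ is non-empty and every point of $Y(\IQ)$ lifts to $Y'(\IQ)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the notation of Section \ref{sect: covers} with $D=1$. Let $\Sigma$ be the finite set of $t$-coordinates of the rational points of $v^d=g(t)$, and fix $r>2|\Sigma|+1$. The functions
\[
h_i=\Nm_{F/\IQ}\bigl(L_{2i+2}L_{2i+1}^{-p}\bigr)\in\IQ(t),\qquad i=1,\dots,r,
\]
are cyclotomic, with simple zeros and poles of order $p$. The divisors of $g,h_1,\dots,h_r$ have pairwise disjoint supports, which contain no rational point. Let $Y$ be the Kummer cover
\[
v^d=g(t),\qquad z^{pM}=h_1(t)\cdots h_r(t).
\]
It has a rational point over $t=0$, and the image $\Sigma'$ of $Y(\IQ)$ in $\IP^1(\IQ)$ is contained in $\Sigma$.

Let $t\in\Sigma'$ and $\ell\neq p$. By \eqref{eq: differences}, the supports of the divisors of the $h_i$ stay disjoint modulo $\ell$, so at most one of the numbers $h_i(t)$ is not an $\ell$-adic unit. Hence all their valuations at $\ell$ are divisible by $M$. In other words, the class of each $h_i(t)$ lies in the subgroup $H\subset\IQ^\times/\IQ^{\times M}$ generated by $-1$ and $p$.

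For $\mathbf n\in\IZ^{r-1}$ write $h^{\mathbf n}=h_1^{n_1}\cdots h_{r-1}^{n_{r-1}}$, and consider the homomorphism
\[
\IZ^{r-1}\to H^{\Sigma'},\qquad \mathbf n\mapsto\bigl(h^{\mathbf n}(t)\bigr)_{t\in\Sigma'}.
\]
Its image is generated by at most $2|\Sigma|<r-1$ elements, so its kernel contains a vector $\mathbf n\notin p\IZ^{r-1}$. We define $Y'$ by adding the equation $y^M=h^{\mathbf n}(t)$ to those of $Y$. Then (2) holds by construction.

The functions $g$, $h_1\cdots h_r$ and $h^{\mathbf n}$ are independent modulo $p$-th powers. By Lemma \ref{lem: good reduction}, both $Y$ and $Y'$ are curves with smooth projective models over $\IZ[1/p]$. Along the zeros and poles of the $h_i$, the exponent $M'$ in the local form \eqref{eq: local form} for $Y$ is $pM$ or $M$. It is therefore unchanged by the additional equation, and the morphism between the models is \'etale.
\end{proof}

\begin{thm}\label{thm: BM}
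For every prime $p$, there is a smooth projective geometrically connected variety $X$ over $\IQ$ with good reduction outside $p$ such that $X(\IQ)=\emptyset$ and $X(\mathbf A_\IQ)^{\Br}\neq\emptyset$.
\end{thm}
\begin{proof}
Let $V$ be as in Proposition \ref{prop: rational} and let $M>1$ be a power of $p$ that kills $H^1(\IQ,\Pic V_{\Qbar})$. Since $V$ is geometrically rational and $H^3(\IQ,\Gm)=0$, this group is $\Br V/\Br\IQ$. With $Y'\to Y$ as in Lemma \ref{lem: split cover}, we put
\[
\pi\colon X=\Res_{Y'/Y}(V\times Y')\to Y.
\]
This is a smooth projective morphism with geometric fibres $V^M$. The same Weil restriction applied to the models over $\IZ_\ell$ shows that $X$ has good reduction outside $p$. A rational point of $X$ above $y\in Y(\IQ)$ is a morphism from the fibre $Y'_y$ to $V$. As $Y'_y$ has a rational point and $V$ has none, $X(\IQ)$ is empty.

We next determine the Brauer group. Let $X'=X\times_YY'$ and let $\mathrm{ev}\colon X'\to V$ be the evaluation map. For $\beta\in\Br V$ set
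\[
c(\beta)=\cores_{X'/X}(\mathrm{ev}^*\beta)\in\Br X .
\]
We claim that $\Br X=c(\Br V)+\pi^*\Br Y$. Let $K$ and $K'$ be the function fields of $Y$ and $Y'$, and let $W$ be the generic fibre of $\pi$. Since $W$ is geometrically rational, the cokernel of $\Br K\to\Br W$ embeds into $H^1(K,\Pic W_{\overline K})$. The module $\Pic W_{\overline K}$ is induced from $\Pic V_{\Qbar}$, and we have isomorphisms
\[
H^1(\IQ,\Pic V_{\Qbar})\cong H^1(K',\Pic V_{\Qbar})\cong H^1(K,\Pic W_{\overline K}).
\]
The first is inflation; it is bijective because $Y'$ is geometrically connected and $\Pic V_{\Qbar}$ is torsion-free. The second is Shapiro's isomorphism, which is $\mathrm{ev}^*$ followed by corestriction. Hence any class in $\Br X$ differs from some $c(\beta)$ by a class whose restriction to $W$ comes from an element $\alpha\in\Br K$. As $\pi$ is smooth with geometrically integral fibres, the residues of $\alpha$ on $Y$ vanish, so $\alpha\in\Br Y$. The claim follows because $\Br X$ injects into $\Br W$.

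Finally, choose $y\in Y(\IQ)$ and $(z_v)\in V(\mathbf A_\IQ)$. Let $x_v\in X(\IQ_v)$ be the point above $y$ given by the constant map $Y'_y\otimes\IQ_v\to V$ with value $z_v$. The adelic point $(x_v)$ is orthogonal to $\pi^*\Br Y$ because $y$ is rational. Moreover, $c(\beta)(x_v)=M\beta(z_v)$, and $M\beta$ comes from $\Br\IQ$. Thus $(x_v)$ is also orthogonal to $c(\Br V)$, and it lies in $X(\mathbf A_\IQ)^{\Br}$.
\end{proof}

\begin{rem}
Neither construction adapts to good reduction everywhere. The curves we use have positive genus, and Lemma \ref{lem: norms} needs a non-trivial extension of $\IQ$, which must ramify somewhere by Minkowski's theorem.
\end{rem}

\begin{thebibliography}{Poo10b}

\bibitem[BMP26]{BMP26} F.~Bernasconi, G.~Martin and Zs.~Patakfalvi, \emph{On surfaces with smooth projective models over $\IZ$}, arXiv:2601.13277.

\bibitem[Cla08]{Cla08} P.~L.~Clark, \emph{An ``anti-Hasse principle'' for prime twists}, Int. J. Number Theory \textbf{4} (2008), 627--637.

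\bibitem[Cla09]{Cla09} P.~L.~Clark, \emph{On the Hasse principle for Shimura curves}, Israel J. Math. \textbf{171} (2009), 349--365.

\bibitem[CHS05]{CHS05} J.-L.~Colliot-Th\'el\`ene, D.~Harari and A.~N.~Skorobogatov, \emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. \textbf{23} (2005), 161--170.

\bibitem[FS22]{FS22} E.~V.~Flynn and A.~Shnidman, \emph{Arbitrarily large $p$-torsion in Tate--Shafarevich groups}, arXiv:2209.08088.

\bibitem[Fon85]{Fon85} J.-M.~Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\IZ$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem[Fre94]{Fre94} G.~Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.

\bibitem[Ozm12]{Ozm12} E.~Ozman, \emph{Points on quadratic twists of $X_0(N)$}, Acta Arith. \textbf{152} (2012), 323--348.

\bibitem[Poo10a]{Poo10a} B.~Poonen, \emph{Curves over every global field violating the local-global principle}, J. Math. Sci. \textbf{171} (2010), 782--785.

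\bibitem[Poo10b]{Poo10b} B.~Poonen, \emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers}, Ann. of Math. \textbf{171} (2010), 2157--2169.

\bibitem[Sko99]{Sko99} A.~N.~Skorobogatov, \emph{Beyond the Manin obstruction}, Invent. Math. \textbf{135} (1999), 399--424.

\bibitem[Sme17]{Sme17} A.~Smeets, \emph{Insufficiency of the \'etale Brauer--Manin obstruction: towards a simply connected example}, Amer. J. Math. \textbf{139} (2017), 417--431.

\bibitem[Sti09]{Sti09} H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, 2009.

\bibitem[Tat67]{Tat67} J.~Tate, \emph{Global class field theory}, in: Algebraic number theory (J.~W.~S.~Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 162--203.

\bibitem[Was97]{Was97} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}
\end{document}
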